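# Second Order Dichotomous Processes with Absorbing Boundaries

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The equation $\ddot x+\gamma\dot x=R(t)$, with $R(t)$ a Markovian dichotomous noise, is solved in the presence of one or two absorbing walls, for every friction $\gamma\ge0$ and every switching rate. The turning points of the trajectory form a random walk whose Wiener-Hopf factors can be found explicitly. They involve hypergeometric functions when $\gamma>0$ and parabolic cylinder functions when $\gamma=0$. This gives the Laplace transform in time of the joint distribution of position, velocity and force, in closed form for one wall and as a convergent alternating series for two. The applications are the Milne extrapolation length and the exact amplitudes of the $t^{-1/2}$ (damped) and $t^{-1/4}$ (undamped) survival laws.

P. A. C. S. Numbers: 05.40.-a, 02.50.-r.

## I. Introduction

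The simplest model of a massive particle driven by a bounded force with a finite correlation time is

$$\ddot x+\gamma\dot x=a\,\sigma(t),\tag{1.1}$$

where $\sigma(t)=\pm1$ changes sign at rate $\lambda$. It is now also called the inertial run-and-tumble particle.

The unconstrained motion is well understood. Masoliver [1] found differential equations for its probability distribution functions. Drory [2] summed over all realizations of the noise and reduced these equations to a single one for the characteristic function,

$$\frac{\partial^2\hat p}{\partial t^2}+\Big(2\lambda-\frac{\dot\varphi}{\varphi}\Big)\frac{\partial\hat p}{\partial t}+a^2\varphi^2\hat p=0,\tag{1.2}$$

in which $\varphi(t)$ is a combination of the Green's functions of position and velocity. Moments and large deviations were obtained later [3,4]. Drory also stressed that his summation assumes the absence of constraints, and that imposing boundary conditions on equations derived for the free particle needs separate justification.

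The problem with absorbing walls has been solved in two limits. The first is white noise. There McKean [5] found the law of first return for $\gamma=0$. Marshall and Watson [6] found the half-line propagator for $\gamma>0$ and the Milne length, and Burkhardt [7] derived the undamped propagator from theirs. The mean exit time from an interval is known for $\gamma=0$ [8]. The second limit is vanishing inertia, where Eq. (1.1) becomes the telegraph process [9].

Much less is known when inertia and correlation are both present. Porrà, Masoliver and Lindenberg [10] derived equations for the mean exit time at $\gamma=0$ and studied their qualitative features. Dutta, Kundu and Basu [4] predicted the survival exponents $1/2$ and $1/4$ in the different time regimes and confirmed them by simulation. We know of no exact solution of Eq. (1.1) with a wall.

The present paper gives such a solution, for one wall in Eq. (4.2) and for two in Eq. (4.6). Two consequences are simple to state. For $\gamma>0$ the Milne extrapolation length is

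$$\ell=\frac a{\gamma^2}\Big[\ln2+\frac{\gamma}{2\lambda}-\sum_{n\ge1}\Big(\frac1{\sqrt{n(n+2\lambda/\gamma)}}-\frac1{n+\lambda/\gamma}\Big)\Big].\tag{1.3}$$

For $\gamma=0$, a particle released at rest at the wall, with the force pointing away from it, survives with probability

$$S(t)\sim\frac{\sqrt3}{2^{3/4}\,\Gamma(3/4)}\,(\lambda t)^{-1/4},\qquad t\to\infty.\tag{1.4}$$

The method observes the particle at the zeros of its velocity. This idea is due to Sinai and was developed by Vysotsky [11]. Berger, Béthencourt and Tardif [12] combined it with a Wiener-Hopf factorization to obtain survival asymptotics for general additive functionals. Splitting a path at its maximum is also classical [13]. The new step is the explicit determination of both pieces of the split path for Eq. (1.1).

Section II introduces the basic function and the free propagator. Section III carries out the factorization, and section IV solves the boundary problems. Sections V and VI treat survival at long times, and section VII is a summary. The longer calculations are in the appendices.

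## II. General Formalism

If $\gamma>0$ we choose units in which $a=\gamma=1$, and we take the initial velocity in the range $|v|<1$, which the particle never leaves. If $\gamma=0$ we choose $a=\lambda=1$, and $v$ is arbitrary. Thus $\gamma$ is $0$ or $1$ from now on.

Write $z=(v,\sigma)$, $-z=(-v,-\sigma)$ and $z^*=(-v,\sigma)$. The average for a particle starting at $x=0$ in the state $z$ is $\langle\cdot\rangle_z$. Let $q>0$ be the Laplace variable of time, and put

$$\mu=\lambda+q,\qquad \mathcal E(t)=e^{-qt-sx(t)},\qquad \mathcal E(\infty)=0 .$$

By Dynkin's formula, $\mathcal E(t)f(z(t))$ is a martingale whenever

$$(\sigma-\gamma v)\,\partial_vf(v,\sigma)=(\mu+sv)f(v,\sigma)-\lambda f(v,-\sigma).\tag{2.1}$$

Everything will be expressed through one solution $\Psi(z;s)$ of this system. For $\gamma=1$ define

$$\omega=\sqrt{s^2+\lambda^2},\qquad s_n=\sqrt{(\mu+n)^2-\lambda^2},\qquad \Pi(s)=\prod_{n\ge0}\frac{s+s_n}{s+\mu+n}.$$

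The product is the analog of one used in Ref. [6]. With $F$ the Gauss hypergeometric function,

$$\begin{aligned}
\Psi(v,-;s)&=\frac{2^{s-\mu}e^{-sv}}{\Pi(s)}\,F\Big(\mu-\omega,\mu+\omega;\mu+s;\frac{1-v}2\Big),\\
\Psi(v,+;s)&=\frac{2^{s-\mu}e^{-sv}}{\Pi(s)}\,\frac{\lambda}{\mu+s}\,F\Big(\mu-\omega,\mu+\omega;\mu+s+1;\frac{1-v}2\Big).
\end{aligned}\tag{2.2}$$

For $\gamma=0$ define $\eta>0$ by $\mu=\cosh\eta$, and put $\xi=\sinh\eta\cosh\eta-\eta$, $\nu=1/(2s)$ and $Z=2\sqrt\nu\,(\mu+sv)$. With $D_\nu$ the parabolic cylinder function and principal branches throughout,

$$\Psi(v,-;s)=(e/\nu)^{\nu/2}e^{\nu\xi}D_\nu(Z),\qquad
\Psi(v,+;s)=(e/\nu)^{\nu/2}e^{\nu\xi}\sqrt\nu\,D_{\nu-1}(Z).\tag{2.3}$$

In both cases let $U(s)=\Psi(0,-;s)$ and $\rho(s)=\Psi(0,+;s)/U(s)$. Appendix A proves three properties.

(i) For $\operatorname{Re}s\ge0$, $\Psi$ solves Eq. (2.1) and stays bounded as $v$ tends to the upper end of its range.

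(ii) $U$ and $1/U$ are bounded and continuous on $\operatorname{Re}s\ge0$ and analytic inside, and $U\to1$ as $s\to+\infty$.

(iii) For imaginary $s$,

$$1-\rho(s)\rho(-s)=\frac1{U(s)U(-s)}.\tag{2.4}$$

By reflection, $\Psi(-z;-s)$ is a second solution of Eq. (2.1). The Wronskian of the two is

$$W(v)=\Psi(v,-;s)\Psi(-v,-;-s)-\Psi(v,+;s)\Psi(-v,+;-s).$$

It obeys $W'/W=2\gamma v(\mu+sv)/(1-\gamma v^2)$, so that

$$W(v)=W(0)\,(1-\gamma v^2)^{-\mu}e^{s\Delta(v)},\qquad \Delta(v)=\int_0^v\frac{2\gamma u^2\,du}{1-\gamma u^2}.\tag{2.5}$$

Property (iii) says that $W(0)=1$.

The velocity is continuous, increasing when $\sigma=+$ and decreasing when $\sigma=-$. With probability one, no switch occurs exactly at a prescribed velocity $u$. Let $\tau_u^\pm$ be the first time at which the state is $(u,\pm)$. Before $\tau_u^-$, a particle started with $v\ge u$ keeps a velocity at least $u$. By (i) the stopped martingale is bounded, and

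$$\Psi(z;s)=\langle\mathcal E(\tau_u^-)\rangle_z\,\Psi(u,-;s),\qquad v\ge u.\tag{2.6}$$

The mirror image of this relation is

$$\Psi(-z;-s)=\langle\mathcal E(\tau_u^+)\rangle_z\,\Psi(-u,-;-s),\qquad v\le u.\tag{2.7}$$

Both hold for imaginary $s$. The first extends to $\operatorname{Re}s\ge0$ if $u\ge0$, and the second to $\operatorname{Re}s\le0$ if $u\le0$. In these ranges $\Psi(u,-;s)\neq0$, since otherwise Eq. (2.6) would make the solution vanish identically. Only property (i) was used here.

The free propagator follows. For imaginary $s$ define

$$G(z,z';s)\,dv'=\Big\langle\int_0^\infty\mathcal E(t)\,\mathbf 1\{v(t)\in dv',\ \sigma(t)=\sigma'\}\,dt\Big\rangle_z .$$

This is the mean sum of $\mathcal E$ over the visits to $z'$, divided by $|\dot v|=1-\gamma\sigma'v'$. If $v'>v$, the first visit to $(v',+)$ contributes $\Psi(-z;-s)/\Psi(-v',-;-s)$. The passage from $(v',+)$ to $(v',-)$ multiplies this by $\Psi(v',+;s)/\Psi(v',-;s)$, and the passage back by $\Psi(-v',+;-s)/\Psi(-v',-;-s)$. Both ratios have modulus less than one. Summing the geometric series, and using reflection for $v'<v$, gives

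$$G(z,z';s)=Y(z')\,e^{-s\Delta(v')}\times\begin{cases}\Psi(-z;-s)\,\Psi(-z'^*;s),&v'>v,\\ \Psi(z;s)\,\Psi(z'^*;-s),&v'<v,\end{cases}\tag{2.8}$$

where $Y(z')=(1-\gamma v'^2)^\mu/(1-\gamma\sigma'v')$.

## III. Record Turning Points

Let $t_1<t_2<\cdots$ be the times at which the state is $(0,-)$, with $t_1=0$ if this is the initial state. We call the local maxima $x(t_j)$ *turning points*. A turning point is a *record* if it exceeds all earlier turning points, so the first one is always a record. Define

$$\psi_z(dm)=\Big\langle\sum_{\rm records}e^{-qt_j}\,\mathbf 1\{x(t_j)\in dm\}\Big\rangle_z,\qquad \hat\psi_z(s)=\int e^{-sm}\psi_z(dm).\tag{3.1}$$

The turning points form a random walk. By Eqs. (2.6) and (2.7), its step law, weighted by $e^{-q(t_{j+1}-t_j)}$, has transform $\rho(s)\rho(-s)$. This law is symmetric and has mass less than one. It has no atoms: lengthening the first run of a positive velocity excursion, with the later run durations fixed, strictly increases its displacement.

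Starting from $(0,-)$, let $\bar t$ be the first $t_j$ with $x(t_j)>0$, and put $\chi(s)=\langle\mathcal E(\bar t)\rangle_{(0,-)}$. This function is analytic for $\operatorname{Re}s>0$ and continuous up to the imaginary axis. It satisfies $|\chi|\le\chi(0)<1$ and $\chi(+\infty)=0$. For a symmetric step law without atoms, the Wiener-Hopf identity [14, Sec. XVIII.3] states that on the imaginary axis

$$1-\rho(s)\rho(-s)=[1-\chi(s)][1-\chi(-s)].$$

Comparing with Eq. (2.4), we find

$$U(s)[1-\chi(s)]=\frac1{U(-s)[1-\chi(-s)]}.$$

By (ii), the left side is bounded and analytic in the right half-plane, and the right side in the left half-plane. Together they form a bounded entire function, which tends to $1$ as $s\to+\infty$. Liouville's theorem gives

$$\frac1{1-\chi(s)}=U(s).\tag{3.2}$$

Successive records form a renewal sequence, so $\hat\psi_z=\langle\mathcal E(t_1)\rangle_z/(1-\chi)$. A particle with $v<0$ passes through $(0,+)$ before $t_1$. Hence, for imaginary $s$,

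$$\hat\psi_z(s)=\begin{cases}\Psi(z;s),&v\ge0,\\ \Psi(-z;-s)\,\Psi(0,+;s)/U(-s),&v<0.\end{cases}\tag{3.3}$$

The first line holds for all $\operatorname{Re}s\ge0$.

Only the restriction of $\psi_z$ to $m\ge0$ is needed, and there the transform can be inverted. Let $d(v)$ be the braking distance. It is $0$ for $v\le0$. For $v>0$ it is $v-\ln(1+v)$ if $\gamma=1$ and $v^2/2$ if $\gamma=0$. Appendix B shows that on $m\ge0$

$$\psi_z(dm)=\Big[A_z\,\delta\big(m-d(v)\big)+\mathbf 1\{m>d(v)\}\int w(dr)\,\Psi(-z;r)\,e^{-rm}\Big]dm .\tag{3.4}$$

The atom comes from a particle that brakes without switching. If $v\ge0$ and $\sigma=-$, then $A_z=(1+v)^{-\mu}$ for $\gamma=1$ and $A_z=e^{-\mu v}$ for $\gamma=0$. Otherwise $A_z=0$.

The measure $w$ on $r>0$ is positive. For $\gamma=1$ it consists of point masses at $r=s_n$, $n\ge0$, of size

$$w_n=\frac{(\mu+n)\,\Gamma(2\mu+n)\,\Gamma(\mu+n+s_n+1)}{\lambda\,n!\,s_n\,4^{s_n}\,\Gamma(\mu+n-s_n)}\;\frac{\Pi(s_n)^2}{\Gamma(\mu+s_n)^2}.\tag{3.5}$$

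For $\gamma=0$ it is

$$w(dr)=\frac1{2\pi}\,B\Big(\frac1{2r}\Big)e^{-\xi/r}\,dr,\qquad B(\kappa)=\frac{\sqrt{2\pi}\,\kappa^{\kappa-1/2}e^{-\kappa}}{\Gamma(\kappa)}.\tag{3.6}$$

By Stirling's formula, $0<B\le1$ and $B(\infty)=1$.

## IV. Absorbing Walls

We first need the part of the path that follows its highest turning point. Start from $(0,-)$ and consider the occupation measure of $(x,z')$ up to the time $\bar t$, weighted by $e^{-qt}$. By renewal at $\bar t$, its transform in $x$ is $(1-\chi)G=G/U$. Eqs. (2.8) and (3.3) show that, for either sign of $v'$,

$$\frac{G((0,-),z';s)}{U(s)}=Y(z')\,e^{-s\Delta(v')}\,\hat\psi_{z'^*}(-s).\tag{4.1}$$

The displacement from the highest turning point is therefore $\Delta(v')-m'$, with $m'$ weighted by $Y(z')\psi_{z'^*}$. The same measure governs both parts of the path.

Now place a wall at $L\ge0$, and let $T=\inf\{t:x(t)>L\}$. Let $f(x,z')$ be bounded and vanish for $x>L$. Write $\mathcal Gf=\langle\int_0^\infty e^{-qt}f(x(t),z(t))\,dt\rangle_z$ for the free average, which is given by Eq. (2.8).

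If $x(t)\le L$, then $T<t$ exactly when the highest turning point before $t$ exceeds $L$. That point is a record, and no higher one follows it before $t$. Summing over records, and using the strong Markov property and Eq. (4.1), we obtain

$$\Big\langle\int_0^Te^{-qt}f\,dt\Big\rangle_z=\mathcal Gf-\int_{m>0}\psi_z(L+dm)\,\Theta(m),\tag{4.2}$$

where

$$\Theta(m)=\sum_{\sigma'}\int dv'\,Y(z')\int_{m'>0}\psi_{z'^*}(dm')\,f\big(L+m-m'+\Delta(v'),z'\big).\tag{4.3}$$

Nothing is lost by restricting to $m'>0$. For $v'<0$ the measure $\psi_{z'^*}$ lives there. For $v'>0$ we have $\Delta\ge0$, so $f$ vanishes unless $m'>0$. Both measures are thus given by Eq. (3.4).

Eq. (4.2) is the exact solution of the half-line problem. With $f=\mathbf 1\{x\le L\}$ its left side is $(1-\langle e^{-qT}\rangle_z)/q$, so it contains the first passage law. If $L>d(v)$ and $y'\equiv L-x'+\Delta(v')>d(-v')$, the subtracted term has, at $(x',z')$, the density

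$$Y(z')\iint\frac{w(dr)\,w(dr')}{r+r'}\,\Psi(-z;r)\,\Psi(-z'^*;r')\,e^{-rL-r'y'}.\tag{4.4}$$

This extends the white noise formulas of Refs. [6,7] to an arbitrary correlation time.

Next take two walls, at $L_+\ge0$ and $-L_-\le0$, a distance $\Lambda=L_++L_->0$ apart. Let $T$ be the exit time, and let $f$ be bounded and vanish outside the interval. For $\epsilon=\pm$, let $\Theta_\epsilon$ be the function (4.3) with $L$ replaced by $L_\epsilon$ and $f(x,z')$ by $f(\epsilon x,\epsilon z')$. Define

$$(\mathcal K\Theta)(m)=\int w(dr)\,e^{-r(\Lambda+m)}\int_0^\infty e^{-rm'}\Theta(m')\,dm' .\tag{4.5}$$

Then

$$\Big\langle\int_0^Te^{-qt}f\,dt\Big\rangle_z=\mathcal Gf-\sum_{n\ge0}(-1)^n\,(J_n^++J_n^-),\tag{4.6}$$

where

$$J_n^\epsilon=\int_{m>0}\psi_{\epsilon z}(L_\epsilon+dm)\,\big(\mathcal K^n\Theta_{(-1)^n\epsilon}\big)(m).$$

To prove this we may assume $f\ge0$. We count alternating crossings, as is customary for Brownian motion [15]. Let $T_0^\epsilon$ be the first time the free particle passes beyond wall $\epsilon$. Let $T_n^\epsilon$ be the first time after $T_{n-1}^\epsilon$ that it passes beyond wall $(-1)^n\epsilon$. We claim that, from every starting point in the closed interval,

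$$J_n^\epsilon=\Big\langle\int_{T_n^\epsilon}^\infty e^{-qt}f\,dt\Big\rangle_z.\tag{4.7}$$

For $n=0$ this is Eq. (4.2) or its mirror image. Assume it for $n-1$, take $\epsilon=+$, and write $\Theta=\mathcal K^{n-1}\Theta_{(-1)^n}$. The state $z_1$ at time $T_0^+$ has positive velocity or equals $(0,+)$. By the induction hypothesis and Eqs. (3.4) and (3.3), the mean contribution of the rest of the path is

$$\int_{m'>0}\psi_{-z_1}(\Lambda+dm')\,\Theta(m')=\int w(dr)\,\Psi(z_1;r)\int_0^\infty e^{-r(\Lambda+m')}\Theta(m')\,dm'=\int\psi_{z_1}(dm)\,(\mathcal K\Theta)(m).$$

The records beyond $L_+$ are precisely the records of the path restarted at $T_0^+$. Thus $\langle e^{-qT_0^+}\psi_{z_1}(dm)\rangle_z=\psi_z(L_++dm)$ for $m>0$, and Eq. (4.7) follows.

If wall $\epsilon$ is crossed first, then $T=T_0^\epsilon$ and $T_n^{-\epsilon}=T_{n+1}^\epsilon$. The following sum therefore telescopes:

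$$\sum_{n=0}^N(-1)^n\big[\mathbf 1\{T_n^+<t\}+\mathbf 1\{T_n^-<t\}\big]=\mathbf 1\{T<t\}+(-1)^N\mathbf 1\{T_{N+1}^\epsilon<t\}.$$

Since the path is continuous, $T_N^\epsilon\to\infty$. Dominated convergence gives Eq. (4.6).

For $f\ge0$ the partial sums are alternately lower and upper bounds. For $\gamma=1$ the speed is below one, so the error after the term $N$ is at most $q^{-1}e^{-q(N+1)\Lambda}\sup|f|$. Taking $f=1$ on the interval gives the law of the exit time, and then $q\downarrow0$ gives the mean exit time considered in Ref. [10].

## V. Survival and the Milne Length in the Damped Case

We return to one wall and study $S(t)=\operatorname{Prob}\{T>t\}$. Assume $L\ge d(v)$, since otherwise the particle cannot stop before the wall.

Let $\mathbf e$ be an independent exponential time of rate $q$. For a particle started at $(0,-)$, let $Q(u)$ be the probability that $\mathbf e<\bar t$ and $x(\mathbf e)\le u$. Splitting at the highest turning point gives, for either value of $\gamma$,

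$$q\int_0^\infty e^{-qt}S(t)\,dt=\operatorname{Prob}\{\mathbf e<t_1,\ x(\mathbf e)\le L\}+\int_{m\le L}\psi_z(dm)\,Q(L-m).\tag{5.1}$$

By Eq. (3.2), $Q(\infty)=1/U(0)$. The measure $\psi_z$ increases as $q$ decreases, and we put

$$H(L,z)=\lim_{q\downarrow0}\psi_z\big((-\infty,L]\big).\tag{5.2}$$

We shall use the Tauberian theorem for monotone functions [14, Sec. XIII.5]. If $q^{-\theta}$ times the left side of Eq. (5.1) tends to $c$, with $0<\theta<1$, then $t^\theta S(t)\to c/\Gamma(1-\theta)$.

Let $\gamma=1$. A unit time with $\sigma=+$, followed by a unit time with $\sigma=-$, always produces a turning point. Hence $\langle t_1\rangle_z$ is bounded uniformly in $z$, and the first term on the right of Eq. (5.1) is $O(q)$. The difference $Q(\infty)-Q(0)$ is also $O(q)$, because it requires $\mathbf e$ to fall between the first passage above $0$ and the next turning point.

Appendix C shows that $U(0)\sim C/\sqrt{2\lambda q}$, where

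$$C=\frac{\sqrt{\Gamma(1+2\lambda)}}{2^\lambda\,\Gamma(\lambda)},\tag{5.3}$$

and evaluates $h=H/C$. With the diffusion constant $D=1/(2\lambda)$, the result is

$$\lim_{t\to\infty}\sqrt{\pi Dt}\;S(t)=h(L,z)=L+\ell-v-\frac{\sigma}{2\lambda}-\frac1C\sum_{n\ge1}\frac{w_n}{s_n}\,\Psi(-z;s_n)\,e^{-s_nL}.\tag{5.4}$$

The series is evaluated at $q=0$, and

$$\ell=\ln2+\frac1{2\lambda}-\sum_{n\ge1}\Big(\frac1{\sqrt{n(n+2\lambda)}}-\frac1{n+\lambda}\Big).\tag{5.5}$$

The quantity $v+\sigma/(2\lambda)$ is the eventual mean displacement of the free particle, and the series is a boundary layer. Far from the wall, the particle survives like a diffusing one whose wall has been moved outward by $\ell$. This is the Milne length, and restoring units gives Eq. (1.3). At the wall itself, Eq. (5.2) gives $H=1$ for $z=(0,-)$, so that $h=1/C$.

Both known limits are recovered. As $\lambda\to0$, we have $\ell=1/(2\lambda)+\ln2+O(\lambda^2)$. The first term is the telegraph value [9], and $\ln2$ is the inertial correction.

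For large $\lambda$, let $g(n)$ be the summand in Eq. (5.5). Since $\int_0^\infty g=\ln2$,

$$\ell=\frac1{2\lambda}+\sum_{n\ge1}\int_{n-1}^n[g(u)-g(n)]\,du .$$

Now $\sqrt{2\lambda}\,g(u)\to u^{-1/2}$ and $\sqrt{2\lambda}\,|g'(u)|\le u^{-3/2}$. By dominated convergence,

$$\sqrt{2\lambda}\;\ell\ \to\ \lim_{N\to\infty}\Big(2\sqrt N-\sum_{n=1}^Nn^{-1/2}\Big)=-\zeta(1/2).$$

The stationary variance of the velocity is $1/(1+2\lambda)$, so this is the Marshall-Watson value [6].

## VI. Survival in the Undamped Case

For $\gamma=0$ a single velocity excursion can last for a time comparable with $\mathbf e$, and $Q(0)$ must be computed separately. By Eq. (4.1), $Q(0)=q\sum_\sigma\int dv\,\psi_{(v,\sigma)}([0,\infty))$. We use Eqs. (3.3) and (A.3) for $v>0$, and Eq. (3.4) for $v<0$:

$$Q(0)=\sqrt{\tanh(\eta/2)}+q\int\frac{w(dr)}r\int_0^\infty\big[\Psi(v,+;r)+\Psi(v,-;r)\big]\,dv.\tag{6.1}$$

This is exactly $1-\langle e^{-qT}\rangle$ for a particle started at the wall in the state $(0,-)$. Appendix D shows that the second term behaves as $(\sqrt3/2-1/\sqrt2)\sqrt\eta$ when $q\to0$. Since $\eta\sim\sqrt{2q}$,

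$$Q(0)\sim\frac{\sqrt3}2\,(2q)^{1/4}.\tag{6.2}$$

By Eqs. (2.6), (2.7) and (A.3), the first term on the right of Eq. (5.1) is $O(\sqrt q)$. Also $Q(\infty)=\sqrt{1-e^{-2\eta}}$, so $Q(\infty)/Q(0)$ stays bounded.

For fixed $u>0$ we have $Q(u)-Q(0)=O(q)$. Indeed, between the first passage above $0$ and $\bar t$ the particle moves to the right. A run with $\sigma=+$ of duration $\sqrt{2u}$ then carries it beyond $u$, so the mean time it spends in $(0,u]$ before $\bar t$ is finite.

Thus $Q(u)/Q(0)\to1$ boundedly. Appendix D shows that $H$ is finite, and Eq. (5.1) yields

$$\lim_{t\to\infty}t^{1/4}S(t)=\frac{\sqrt3}{2^{3/4}\,\Gamma(3/4)}\,H(L,z).\tag{6.3}$$

The value of $H$, with $\Psi$ taken at $q=0$, is

$$H(L,z)=1+\frac1{2\pi}\int_0^\infty\frac{dr}r\,B\Big(\frac1{2r}\Big)\big[\Psi(0,+;r)-\Psi(-z;r)\,e^{-rL}\big].\tag{6.4}$$

For $L=0$ and $z=(0,-)$ the bracket vanishes, and we obtain Eq. (1.4).

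As a check, let $z=(0,-)$ and $L\to\infty$. At $q=0$, Eq. (D.1) gives $U(s)\sim\sqrt{2\pi}\,(2s)^{-1/6}\mathrm{Ai}(0)$ as $s\to0$. Hence $H\sim\sqrt{2\pi}\,(L/2)^{1/6}\mathrm{Ai}(0)/\Gamma(7/6)$, and the right side of Eq. (6.3) behaves as

$$\frac{3^{4/3}\,\Gamma(1/4)\,\Gamma(1/3)}{2^{11/12}\,\pi^{3/2}\,\Gamma(1/6)}\,L^{1/6}.$$

This is the known amplitude for white noise of unit intensity [7].

## VII. Summary

The free-particle theory of Eq. (1.1) has been extended to absorbing boundaries. The derivation works directly with trajectories, so it does not rely on attaching boundary conditions to Eq. (1.2).

Two facts make the problem solvable. The force has the same value at every turning point, which makes the Wiener-Hopf problem scalar. In addition, the Wronskian of the system (2.1) is explicit and can be divided between the two half-planes.

The main results are Eqs. (4.2) and (4.6), together with the explicit measure (3.4). They give the Milne length (5.5) and the survival amplitudes (5.4) and (6.3), including their dependence on the initial state. As for white noise, the finite-time results are Laplace transforms. External potentials and noises with more than two values are not covered.

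## Appendix A

**The case $\gamma=1$.** Put $f=e^{-sv}g$ and $y=(1-v)/2$. Eq. (2.1) becomes

$$(y\partial_y+\mu+s)\,g_+=\lambda g_-,\qquad\big((y-1)\partial_y+\mu-s\big)\,g_-=\lambda g_+ .$$

If $g_-=\sum c_ky^k$, then $g_+=\lambda\sum c_ky^k/(k+\mu+s)$ and

$$\frac{c_{k+1}}{c_k}=\frac{(k+\mu)^2-\omega^2}{(k+1)(k+\mu+s)} .$$

With $c_0=1$ these are the series in Eq. (2.2), which proves (i).

Since $|v|<1$, Eq. (2.6) with $u\ge0$ remains valid for $\operatorname{Re}s\ge-q/2$. It shows that for $0\le v<1$ the ratio $\rho_v=g_+(v)/g_-(v)$ has modulus at most one there, and tends to $0$ as $s\to+\infty$. The function $[(1+v)/2]^{\mu-s}g_-$ equals $1$ at $v=1$, and its logarithmic derivative in $v$ is $\lambda\rho_v/(1+v)$. Therefore

$$\Pi(s)\,U(s)=\exp\Big(-\lambda\int_0^1\frac{\rho_v\,dv}{1+v}\Big).\tag{A.1}$$

We have $s_0>q$ and $\varepsilon_n\equiv\mu+n-s_n=\lambda^2/(\mu+n+s_n)$. Hence $\Pi$ and $1/\Pi$ are bounded for $\operatorname{Re}s\ge-q/2$, and $\Pi(+\infty)=1$. This proves (ii).

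For (iii), let $v\to1$ in $W(v)$. We use the limit [16, Sec. 15.4(ii)]

$$(1-y)^{\alpha+\beta-c}F(\alpha,\beta;c;y)\to\frac{\Gamma(c)\Gamma(\alpha+\beta-c)}{\Gamma(\alpha)\Gamma(\beta)}\quad(y\to1),\qquad\operatorname{Re}(c-\alpha-\beta)<0 .$$

The second product in $W$ is $o((1-v)^{-\mu})$. Comparing the first with Eq. (2.5) gives

$$W(0)=\frac{\Gamma(\mu+s)\,\Gamma(\mu-s)}{\Gamma(\mu+\omega)\,\Gamma(\mu-\omega)\,\Pi(s)\,\Pi(-s)}.$$

Since $s_n^2-s^2=(\mu+n)^2-\omega^2$, Euler's product for the gamma function gives $W(0)=1$.

**The case $\gamma=0$.** The recurrences $D_\nu'+\frac Z2D_\nu=\nu D_{\nu-1}$ and $\frac Z2D_{\nu-1}-D_{\nu-1}'=D_\nu$ give Eq. (2.1). For large $Z$ with $|\arg Z|<3\pi/4$ we have $D_\nu(Z)\sim Z^\nu e^{-Z^2/4}$. Since $Z^2/4=\nu\mu^2+\mu v+sv^2/2$, property (i) follows for $s\ne0$.

Now let $\mu\to\infty$ at fixed $s$. The same asymptotics, with $\xi=\mu^2-\frac12-\ln(2\mu)+o(1)$, give $U\to1$ and $\rho\to0$.

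The function $e^{-\nu\xi}\Psi$ depends on $\mu$ and $v$ only through $\mu+sv$. Its values $f_\pm$ at $v=0$ therefore obey

$$s\,\partial_\mu f_\pm=\pm(\mu f_\pm-f_\mp).$$

For imaginary $s$ it follows that $|f_-|^2-|f_+|^2$ is independent of $\mu$. This quantity is $W(0)$, and it tends to $1$ as $\mu\to\infty$. This proves (iii).

Let $\tau=\tau_0^-$ for the initial state $(0,+)$. Eq. (2.6) gives $\rho=\langle e^{-q\tau-sx(\tau)}\rangle$. At $s=0$, the bounded solution of Eq. (2.1) is $f(v,-)=e^{-v\sinh\eta}$, $f(v,+)=e^{-\eta}f(v,-)$, and it gives $\langle e^{-q\tau}\rangle=e^{-\eta}$. Since $d\xi/d\mu=2\sinh\eta$, we have $\partial_\mu\ln U=(\rho-e^{-\eta})/s$. Integrating from $\mu$ to infinity,

$$\ln U(s)=\Big\langle\frac{e^{-q\tau}}{\tau}\int_0^{x(\tau)}e^{-sy}\,dy\Big\rangle_{(0,+)}.\tag{A.2}$$

As $x(\tau)\le\tau^2/4$, this proves (ii). It also extends $\Psi$ continuously to $s=0$, where Eq. (2.4) fixes the normalization:

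$$\Psi(v,-;0)=\frac{e^{-v\sinh\eta}}{\sqrt{1-e^{-2\eta}}},\qquad\Psi(v,+;0)=e^{-\eta}\,\Psi(v,-;0).\tag{A.3}$$

## Appendix B

We prove Eq. (3.4). For $v\ge0$ the first turning point lies at or beyond $d(v)$, with equality only if $\sigma=-$ and no switch occurs. For $v<0$ the turning points have no atoms. It remains to find $\psi_z$ on $m>d(v)$.

**Step 1: $v=0$ and $\gamma=1$.** We first show that $\Psi(0,\pm;s)$ is polynomially bounded on the circles $|s+\mu|=N+\frac12$, for large integers $N$. On these circles $\Pi\to1$, because $\sum_n\varepsilon_n/|N+\frac12-n|\to0$. For $\operatorname{Re}s\ge-q/2$ the bound follows from Eq. (A.1).

For $\operatorname{Re}s\le-q/2$, put $c=\mu+s$ and let $\alpha,\beta$ be the numbers $s\pm\omega$. Since $\alpha\beta=-\lambda^2$ and $\alpha+\beta=2s$, they can be labelled so that

$$|\alpha|<\lambda,\qquad\operatorname{Re}\beta\le-q,\qquad\operatorname{Re}\alpha\ge\frac{\lambda^2q}{(2|s|+\lambda)^2}.$$

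Euler's transformation gives $\Pi U=F_0$ and $\Pi\,\Psi(0,+;s)=\lambda F_1/(2c)$, where $F_j=F(\alpha+j,\beta+j;c+j;\frac12)$. By [16, Eq. 15.6.2],

$$F_j=\frac{\Gamma(c+j)\,\Gamma(1+\alpha-c)}{2\pi i\,\Gamma(\alpha+j)}\int_0^{(1+)}t^{\alpha+j-1}(t-1)^{c-\alpha-1}(1-t/2)^{-\beta-j}\,dt .$$

Expand the contour to $t=1+e^{i\phi}$, $|\phi|<\pi$. The singularity at $t=2$ is integrable. For $\pm\phi>0$ we have $1-t/2=|\sin(\phi/2)|\,e^{i(\phi\mp\pi)/2}$. The integrand is therefore at most a constant times

$$e^{\pi|\operatorname{Im}s|}\,|t|^{\operatorname{Re}\alpha-1}\,|\sin(\phi/2)|^{q-1},$$

and the integral is $O(|s|^2e^{\pi|\operatorname{Im}s|})$. In the prefactor write $\Gamma(c)=\pi/[\Gamma(1-c)\sin\pi c]$. On the circles, $1/\sin\pi c=O(e^{-\pi|\operatorname{Im}s|})$ and $\Gamma(1+\alpha-c)/\Gamma(1-c)=O(|s|^\lambda)$. This proves the bound.

Let $u(m)$ be smooth with compact support in $m>0$. Its transform $\tilde u(s)=\int e^{sm}u(m)\,dm$ decays faster than any power in the left half-plane. We may therefore close the contour to the left in

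$$\int u\,d\psi_z=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Psi(z;s)\,\tilde u(s)\,ds .$$

To find the residues, put $\Xi(s)=\Pi(s)/\Gamma(\mu+s)$. This function is entire, and its zeros are simple and lie at the points $-s_n$. The product $\Xi\Psi$ is entire in $s$, so these points are the only poles.

At $s=\pm s_n$ we have $\mu-\omega=-n$, and the series in Eq. (2.2) terminate. Thus the residue of $\Psi(z;s)$ at $-s_n$ and the function $\Psi(-z;s_n)$ both solve Eq. (2.1) with $s=-s_n$, and both are $e^{s_nv}$ times polynomials. Their Wronskian is bounded at $v=-1$, while a nonzero Wronskian of the form (2.5) diverges there. The two solutions are therefore proportional. Comparing their leading coefficients, the ratio is

$$w_n=(-1)^n\,4^{-s_n}\,\frac{\Xi(s_n)}{\lambda\,\Xi'(-s_n)}\,\frac{\Gamma(\mu+n+s_n+1)}{\Gamma(\mu+n-s_n)}.$$

Differentiating $\Xi(s)\Xi(-s)=1/[\Gamma(\mu-\omega)\Gamma(\mu+\omega)]$ at $s=-s_n$ gives

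$$\Xi'(-s_n)\,\Xi(s_n)=\frac{(-1)^n\,n!\,s_n}{(\mu+n)\,\Gamma(2\mu+n)},$$

and Eq. (3.5) follows. All the residues at $v=0$ are positive, so the sum may be interchanged with the integration against $u\ge0$. This proves Eq. (3.4) at $v=0$.

**Step 2: $v=0$ and $\gamma=0$.** Step 1 shows that for every positive friction, $\hat\psi_{(0,-)}=1/(1-\chi)$ and $\hat\psi_{(0,+)}=\rho/(1-\chi)$ are Stieltjes functions. This means that they have the form $b+\int_{[0,\infty)}M(dr)/(s+r)$ with $b\ge0$ and $M\ge0$. The class of such functions is closed under finite pointwise limits on $s>0$ [17, Theorem 2.2].

Restore the units and let $\gamma\to0$, keeping the switching times fixed. The paths converge on bounded time intervals. With probability one, the zeros of the limiting velocity are transversal and its turning points are distinct. Hence $\rho(s)$ and $\chi(s)$ converge for $s>0$, and the functions (2.3) at $v=0$ are Stieltjes functions. They are bounded at $s=0$, so $M$ has no atom there.

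By Stieltjes inversion, $M$ has the density $[\Psi(z;re^{-i\pi})-\Psi(z;re^{i\pi})]/(2\pi i)$. Put $\kappa=1/(2r)$, $X=2\sqrt\kappa\,(\mu-rv)$ and $E=(e/\kappa)^{\kappa/2}e^{\kappa\xi}$. For $\sigma=-$ and any $v$, the connection formula for $D_\nu$ [16, Sec. 12.2(v)] shows that this jump equals

$$\frac{e^{i\pi\kappa/2}D_{-\kappa}(iX)-e^{-i\pi\kappa/2}D_{-\kappa}(-iX)}{2\pi iE}=\frac{D_{\kappa-1}(X)}{\sqrt{2\pi}\,\Gamma(\kappa)E}=\frac{\Psi(-v,+;r)}{\sqrt{2\pi\kappa}\,\Gamma(\kappa)E^2}.$$

The coefficient of $\Psi(-v,+;r)$ is the density (3.6). The jump and $\Psi(-z;r)$ both solve Eq. (2.1) with $s=-r$, so the same relation holds for $\sigma=+$.

**Step 3: $v\ne0$.** If $v<0$, the particle first reaches $(0,+)$ at a position $x\le0$. Shifting the density of $\psi_{(0,+)}$ by $x$ and averaging multiplies the term $e^{-rm}$ by $\langle e^{-q\tau_0^++rx(\tau_0^+)}\rangle_z$. By Eq. (2.7) this factor is $\Psi(-z;r)/\Psi(0,-;r)$, as required.

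If $v>0$, expand the transfer matrix of Eq. (2.1) from $0$ to $v$ in powers of the off-diagonal terms. Each term is an integral of exponentials $e^{-sy}$, where

$$y=\int_{I}\frac{u\,du}{1+\gamma u}-\int_{[0,v]\setminus I}\frac{u\,du}{1-\gamma u}\ \le\ d(v)$$

for some $I\subset[0,v]$. The total weight at order $k$ is at most $c_v^{k+1}/k!$ for a constant $c_v$. The matrix is therefore the transform of a finite signed measure, compactly supported in $y\le d(v)$.

By Eq. (3.3), $\psi_{(v,\pm)}$ is the convolution of this measure with $\psi_{(0,\pm)}$. For $m>d(v)$ only the densities found in Steps 1 and 2 enter. On the term $e^{-rm}$ the convolution acts as the transfer matrix at $s=-r$, which sends $\Psi(0,-\sigma;r)$ to $\Psi(-v,-\sigma;r)$. This completes the proof of Eq. (3.4).

Step 3 also gives, with a constant depending only on $z$ and $\lambda$,

$$|\Psi(-z;r)|\le\text{const}\cdot e^{rd(v)}\,U(r),\qquad r>0,\quad 0<q\le1.\tag{B.1}$$

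## Appendix C

For either value of $\gamma$ and for $L\ge d(v)$, subtracting the tail of Eq. (3.4) from the total mass gives

$$\psi_z\big((-\infty,L]\big)=U(0)\,\langle e^{-qt_1}\rangle_z-\int\frac{w(dr)}r\,\Psi(-z;r)\,e^{-rL}.\tag{C.1}$$

Let $\gamma=1$. The function $P_q(z;s)=(s+s_0)\Psi(z;s)$ is jointly analytic near $s=q=0$, since the factor containing $s_0$ cancels. At $q=0$ we have $\mu-\omega=O(s^2)$, so both hypergeometric functions in Eq. (2.2) are $1+O(s^2)$. Hence

$$P_0(v,-;s)=2^{s-\lambda}e^{-sv}(s+\lambda)\prod_{n\ge1}\frac{s+\lambda+n}{s+s_n}\;[1+O(s^2)],$$

and $P_0(v,+;s)$ has $\lambda$ in place of the factor $s+\lambda$. Using $\prod_{n\ge1}(n+\lambda)^2/[n(n+2\lambda)]=\Gamma(1+2\lambda)/\Gamma(1+\lambda)^2$, we obtain

$$P_q(z;s)=C\Big[1+s\Big(\ell-v-\frac\sigma{2\lambda}\Big)\Big]+O(|s|^2+q),$$

with $C$ and $\ell$ as in Eqs. (5.3) and (5.5).

Now $s_0^2=q(q+2\lambda)$. Thus $U(0)$, and with it the first term of Eq. (C.1), equals $C/s_0+o(1)$. The $n=0$ term of the sum is

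$$\frac{P_q(z;-s_0)\,e^{-s_0L}}{s_0}=\frac C{s_0}-C\Big(L+\ell-v-\frac\sigma{2\lambda}\Big)+o(1).$$

For $n\ge1$, Stirling's formula in Eq. (3.5), with $\varepsilon_n=O(1/n)$ and $\Pi(s_n)\le1$, gives $w_n=O(n^{-1/2})$ uniformly for $q\le1$. By Eq. (B.1) the remaining terms are $O(n^{-3/2})$. We may therefore set $q=0$ in them, and Eq. (5.4) follows.

## Appendix D

Here $\gamma=0$. We use the turning point formula [16, Sec. 12.10(vii)]: as $\nu\to+\infty$, uniformly for bounded real $y$,

$$(e/\nu)^{\nu/2}D_\nu\big(2\sqrt\nu+\nu^{-1/6}y\big)=\sqrt{2\pi}\,\nu^{1/6}\,[\mathrm{Ai}(y)+o(1)].\tag{D.1}$$

**The amplitude.** Call the second term of Eq. (6.1) $I$. Let $\eta'$, $\xi'$ and $\Psi'$ denote $\eta$, $\xi$ and $\Psi$ with $q$ replaced by $q+rv$. Put $\nu=1/(2r)$, $u=\nu\xi$ and $u'=\nu\xi'$. Eq. (2.3) gives $\Psi(v,\sigma;r)=e^{u-u'}\Psi'(0,\sigma;r)$, and $du'=\sinh\eta'\,dv$ at fixed $r$. Therefore

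$$I=\frac q{2\pi}\iint_{0<u<u'}\frac{du\,du'}u\,B(\nu)\,e^{-u-u'}\,\frac{\Psi'(0,+;r)+\Psi'(0,-;r)}{\sinh\eta'} .$$

By Eqs. (3.3) and (A.3), $\Psi'(0,\pm;r)\le(1-e^{-2\eta'})^{-1/2}$. The functions $\sinh\eta'\sqrt{1-e^{-2\eta'}}$ and $\sqrt{\xi'}$ have the same order at zero and at infinity, and $\xi'=\xi u'/u$. Hence $\sqrt\xi$ times the integrand is at most a constant times $(uu')^{-1/2}e^{-u-u'}$, which is integrable.

Fix $u$ and $u'$, and let $q\to0$. Then $\nu\sim3u/(2\eta^3)$, and the ratio $\Psi'(0,+;r)/\Psi'(0,-;r)$ tends to $1$ by Eq. (2.6). Apply Eq. (D.1) with $y\to(3u'/2)^{2/3}$, where $\mathrm{Ai}(y)=\sqrt{y/3}\,K_{1/3}(u')/\pi$. This gives

$$e^{-u'}\,\frac{\Psi'(0,+;r)+\Psi'(0,-;r)}{\sinh\eta'}\sim2\sqrt{u/\pi}\;\eta^{-3/2}K_{1/3}(u').$$

With $q\sim\eta^2/2$, dominated convergence yields

$$\frac I{\sqrt\eta}\to\frac1{2\pi}\int_0^\infty K_{1/3}(u)\operatorname{erf}\sqrt u\;du=\frac1{2\sqrt2\,\pi}\int_0^\infty\frac{\cosh(t/3)\,dt}{\cosh t\,\cosh(t/2)}.$$

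The second form uses $K_{1/3}(u)=\int_0^\infty e^{-u\cosh t}\cosh(t/3)\,dt$ and $\int_0^\infty e^{-pu}\operatorname{erf}\sqrt u\,du=1/(p\sqrt{p+1})$. The last integrand equals

$$\frac{\cosh(5t/6)+\cosh(t/6)}{\cosh t}-\frac{\cosh(t/3)}{\cosh(t/2)} .$$

Since $\int_0^\infty\cosh(bt)\,dt/\cosh t=\pi/[2\cos(\pi b/2)]$ for $|b|<1$, its integral is $\pi(\sqrt6-2)$. Thus $I/\sqrt\eta\to\sqrt3/2-1/\sqrt2$.

**The function $H$.** In Eq. (C.1), $U(0)\langle e^{-qt_1}\rangle_z=U(0)+O(\sqrt\eta)$. By Eq. (3.4), $U(0)=1+\int w(dr)\,\Psi(0,+;r)/r$. Eq. (6.4) follows once the limit $q\to0$ is justified in

$$\int\frac{w(dr)}r\,\big[\Psi(0,+;r)-\Psi(-z;r)e^{-rL}\big].$$

For $r\ge1$ the bracket is bounded, by Eq. (B.1), and the density of $w$ is $O(r^{-1/2})$.

For $r\le1$, the identity $\langle e^{-q\tau}\rangle=e^{-\eta}$ implies $\operatorname{Prob}\{\tau>t\}=O(t^{-1/2})$. Together with $x(\tau)\le\tau^2/4$, this gives $1-\rho(r)=O(\eta+r^{1/4})$. Constants solve Eq. (2.1) at $q=s=0$, so Gronwall's inequality gives $\Psi(-z;r)/U(r)=1+O(\eta+r^{1/4})$. The bracket is therefore $O\big((\eta+r^{1/4})U(r)\big)$.

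Finally, $U(r)$ is at most its value at $q=0$, which is $O(r^{-1/6})$ by Eq. (D.1). Also $\eta e^{-\xi/r}=O(r^{1/3})$, because $\xi\ge\frac23\eta^3$. The whole integrand is thus $O(r^{-11/12})$ uniformly for $q\le1$, and dominated convergence applies.
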